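\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\epsilon}
\newcommand{\Aug}{{\cA ug}_+}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{A short proof of the cardinality formula for the augmentation category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ng, Rutherford, Shende, and Sivek that the homotopy cardinality of the augmentation category of a Legendrian link in standard contact $\R^3$ is a normalized count of augmentations. The proof reads two triangular systems off the differentials of the $2$-copy and the $3$-copy of the link. It uses no dga homotopies, constructs no inverses, and computes no operation beyond $m_2$.
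\end{abstract}

\maketitle

\section{Introduction}

The Chekanov--Eliashberg dga $\cA(\Lambda)$ of a Legendrian link $\Lambda\subset\R^3$ is generated by Reeb chords and base points \cite{Che,Eli}. Its dga maps to a finite field $\F_q$, the augmentations, form a finite set whose size depends on the diagram of $\Lambda$. They are also the objects of a unital $A_\infty$ category $\Aug(\Lambda;\F_q)$, which up to equivalence depends only on the Legendrian isotopy class \cite{NRSSZ}. An invariant count is therefore given by the homotopy cardinality \cite{BD} of this category,
\[
\#\pi_{\ge0}\Aug(\Lambda;\F_q)^*=\sum_{[\e]}w(\e),
\qquad
w(\e)=\frac{1}{\lvert\Aut(\e)\rvert}\prod_{i<0}\lvert H^i\Hom(\e,\e)\rvert^{(-1)^{i+1}}.
\]
The sum runs over isomorphism classes in the cohomology category $H^0\Aug(\Lambda;\F_q)$, and $\Aut(\e)$ is the group of units of $H^0\Hom(\e,\e)$.

Ng, Rutherford, Shende, and Sivek \cite{NRSS} determined how the two counts are related. As in their paper, let $\Lambda$ have $\ell$ components, each with one base point, and a $\Z$-valued Maslov potential compatible with its orientation. If $r_i$ Reeb chords have degree $i$, then the Thurston--Bennequin number and the shifted Euler characteristic are
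\begin{equation}\label{eq:tbchi}
tb=\sum_i(-1)^ir_i,
\qquad
\chi_*=\sum_{i\ge0}(-1)^ir_i-\sum_{i<0}(-1)^ir_i.
\end{equation}

\begin{theorem}[{\cite[Theorem~1]{NRSS}}]\label{thm:card}
For every such link and every finite field $\F_q$,
\[
\#\pi_{\ge0}\Aug(\Lambda;\F_q)^*=q^{\frac{tb-\chi_*}{2}}\,(q-1)^{-\ell}\cdot\#\{\cA(\Lambda)\to\F_q\}.
\]
\end{theorem}

Henry and Rutherford \cite[Remark~3.3(ii)]{HR} showed that $q^{-\chi_*/2}(q-1)^{-\ell}\,\#\{\cA(\Lambda)\to\F_q\}$ is the value at $z=q^{1/2}-q^{-1/2}$ of the graded ruling polynomial $R_\Lambda(z)$. Substituting this into Theorem~\ref{thm:card} gives the best known form of the result.

\begin{corollary}[{\cite[Corollary~2]{NRSS}}]
We have $\#\pi_{\ge0}\Aug(\Lambda;\F_q)^*=q^{tb/2}R_\Lambda(q^{1/2}-q^{-1/2})$.
\end{corollary}

The purpose of this note is to prove Theorem~\ref{thm:card} briefly, starting from the definition of the category. We keep the plan of \cite{NRSS}, which is to count the closed isomorphisms out of a fixed augmentation in two ways and then take an Euler characteristic. Nearly all of the work in \cite{NRSS} goes into justifying the double count, and it has three parts:
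\begin{enumerate}
\item[(a)] left and right inverses of a morphism are built by induction and shown to be closed;
\item[(b)] closed morphisms are translated into dga homotopies, by means of twisted derivations and a rescaling of augmentations;
\item[(c)] isomorphisms $\e\to\e'$ are matched with automorphisms of $\e$, by means of a filtration estimate for every $m_k$ and the $A_\infty$ relation involving $m_3$.
\end{enumerate}
One observation replaces both (a) and (c). Composition with a closed isomorphism is a triangular map with nonzero diagonal on the \emph{entire} Hom complex, so it is an isomorphism of complexes. The Yoneda lemma then supplies inverses, and the comparison in (c) is immediate. In place of (b), we solve the equation $m_1(\alpha)=0$ directly for the target of $\alpha$. The solution is an augmentation because $\partial^2=0$ in the dga of the $2$-copy.

Several other works are close to this one. Triangularity of $m_2$ in degree zero is what drives the construction of inverses in \cite[Section~5]{NRSSZ}. The description of isomorphisms given there for knots was extended to links by Capovilla-Searle, Legout, Limouzineau, Murphy, Pan, and Traynor \cite{CSL}, and to higher dimensions by Gao and Liu \cite{GL}. Murray \cite{Mur} proved a higher-rank version of Theorem~\ref{thm:card} for knots by carrying out (a)--(c) with matrix coefficients. Haiden \cite[Section~2.2]{Hai} showed by successive approximation that isomorphisms in a filtered curved $A_\infty$ category can be detected, and lifted, from the leading part of the filtration; these are general counterparts of our two lemmas. Gorsky and Haiden \cite{GH} obtained the ruling polynomial from the category, in periodic gradings as well, by gluing Calabi--Yau structures along tangles. Finally, the way we pair off generators of the $2$-copy in Lemma~\ref{lem:target} is modeled on Chekanov's stabilizations \cite{Che}. None of the results listed in this paragraph is used below.

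Section~\ref{sec:counting} recalls the category and proves Theorem~\ref{thm:card}. Section~\ref{sec:other} explains why the same argument covers periodic gradings and Murray's theorem.

\section{Counting}\label{sec:counting}

We begin with the definition of $\Aug(\Lambda;\F_q)$, in the Lagrangian projection model of \cite{NRSSZ}. The dga $\cA=\cA(\Lambda)$ has closed generators $t_1^{\pm1},\dots,t_\ell^{\pm1}$ of degree $0$ and Reeb chord generators $a_1,\dots,a_N$. We number the chords by increasing height, so that $\partial a_j$ involves only the $t_i^{\pm1}$ and $a_1,\dots,a_{j-1}$ \cite{Che}. Let $r(j)$ and $c(j)$ be the components containing the upper and lower ends of $a_j$. An augmentation is a unital ring map $\e:\cA\to\F_q$ that kills the chords of nonzero degree and satisfies $\e\circ\partial=0$.

Introduce symbols $y_i$ of degree $-1$ and $x_i$ of degree $0$, and let $b$ range over the ordered list
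\begin{equation}\label{eq:list}
y_1,\dots,y_\ell,\quad x_1,\dots,x_\ell,\quad a_1,\dots,a_N.
\end{equation}
The dga $\cA^n$ of the $n$-copy of $\Lambda$ is generated by elements $a_j^{\mu\nu}$ for $1\le\mu,\nu\le n$, elements $x_i^{\mu\nu},y_i^{\mu\nu}$ for $\mu<\nu$, and invertible elements $t_i^{\mu\mu}$, each with the degree of its symbol. Arrange these in $n\times n$ matrices $A_j$, $X_i$, $Y_i$, and $\Delta_i$ respectively, filling the diagonal of $X_i$ with ones and all other empty positions with zeros. By \cite[Proposition~4.14]{NRSSZ}, the differential of $\cA^n$ is given entrywise by $\partial\Delta_i=0$ and
\begin{equation}\label{eq:copy}
\begin{aligned}
\partial Y_i&=Y_i^2,\\
\partial X_i&=\Delta_i^{-1}Y_i\Delta_iX_i-X_iY_i,\\
\partial A_j&=\Phi(\partial a_j)+Y_{r(j)}A_j-(-1)^{|a_j|}A_jY_{c(j)},
\end{aligned}
\end{equation}
where $\Phi:\cA\to\Mat_n(\cA^n)$ is the ring map with $\Phi(a_j)=A_j$ and $\Phi(t_i)=\Delta_iX_i$.

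Every space $\Hom(\e,\e')$ is the same graded vector space, with one basis element $b^+$ of degree $|b|+1$ for each $b$ in \eqref{eq:list}. We write $\alpha_b$ for the coordinates of a vector $\alpha$. Given augmentations $\e_1,\dots,\e_n$ and homogeneous $\alpha^\mu\in\Hom(\e_\mu,\e_{\mu+1})$, define an ungraded ring map $\varphi:\cA^n\to\F_q$ by
\[
\varphi(t_i^{\mu\mu})=\e_\mu(t_i),\qquad
\varphi(a_j^{\mu\mu})=\e_\mu(a_j),\qquad
\varphi(b^{\mu,\mu+1})=\alpha^\mu_b,
\]
sending all remaining generators to $0$. The $A_\infty$ operations are
\begin{equation}\label{eq:ops}
m_{n-1}(\alpha^{n-1},\dots,\alpha^1)_b=\pm\,\varphi(\partial b^{1n}),
\end{equation}
with a sign depending only on the degrees of the $\alpha^\mu$. This restates the definition in \cite[Section~3]{NRSSZ}, which evaluates the diagonal generators in $\partial b^{1n}$ by the augmentations and extracts the words of the form $b_1^{12}b_2^{23}\cdots b_{n-1}^{n-1,n}$. Indeed, the superscripts of each monomial in $\partial b^{1n}$ form a path from $1$ to $n$, so $\varphi$ kills all other monomials. The unit of each object is $-\sum_iy_i^+$ \cite[Section~3]{NRSSZ}. We need \eqref{eq:ops} only for $n=2$ and $n=3$.

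\begin{lemma}\label{lem:compose}
For a closed element $\alpha\in\Hom^0(\e,\e')$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\alpha_{y_i}\ne0$ for all $i$;
\item[(ii)] $m_2(\alpha,\cdot):\Hom(\eta,\e)\to\Hom(\eta,\e')$ is an isomorphism of complexes for every augmentation $\eta$;
\item[(iii)] $[\alpha]$ is an isomorphism in $H^0\Aug(\Lambda;\F_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\alpha$ is closed, $m_2(\alpha,\cdot)$ is a chain map. To compute it on a homogeneous element $\beta$, take $n=3$, with $\varphi(b^{12})=\beta_b$ and $\varphi(b^{23})=\alpha_b$. The upper right entries of \eqref{eq:copy} give
\begin{equation}\label{eq:m2}
m_2(\alpha,\beta)_{y_i}=\pm\beta_{y_i}\alpha_{y_i},\qquad
m_2(\alpha,\beta)_{x_i}=\pm\beta_{x_i}\alpha_{y_i}+\cdots,\qquad
m_2(\alpha,\beta)_{a_j}=\pm\beta_{a_j}\alpha_{y_{c(j)}}+\cdots.
\end{equation}
The displayed terms come from $Y_i^2$, $X_iY_i$, and $A_jY_{c(j)}$. The omitted terms are linear in coordinates of $\beta$ that occur strictly earlier in \eqref{eq:list}. Thus the matrix of $m_2(\alpha,\cdot)$ is triangular, with diagonal entries of the form $\pm\alpha_{y_i}$, and (i) implies (ii).

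If (ii) holds, composition with $[\alpha]$ is a bijection $H^0\Hom(\eta,\e)\to H^0\Hom(\eta,\e')$ for every $\eta$. This gives (iii) by the Yoneda lemma.

If (iii) holds, then $m_2(\alpha,\beta)=-\sum_iy_i^++m_1(\gamma)$ for some $\beta$ of degree $0$ and some $\gamma$. We have $m_1(\gamma)_{y_i}=0$ because $\partial y_i^{12}=0$. Hence $\beta_{y_i}\alpha_{y_i}=\pm1$ by \eqref{eq:m2}, which gives (i).
\end{proof}

\begin{lemma}\label{lem:target}
Let $\e$ be an augmentation, and let $\alpha$ be a vector of degree $0$ with $\alpha_{y_i}\ne0$ for all $i$. Then $\alpha$ is closed in $\Hom(\e,\e')$ for exactly one augmentation $\e'$.
\end{lemma}

\begin{proof}
Take $n=2$. The map $\varphi$ associated to $\e,\e',\alpha$ makes sense for any ring map $\e':\cA\to\F_q$, so we first solve the equations $\varphi(\partial b^{12})=0$ among all ring maps. By \eqref{eq:copy},
\[
\partial y_i^{12}=0,\qquad
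\partial x_i^{12}=(t_i^{11})^{-1}y_i^{12}t_i^{22}-y_i^{12},\qquad
\partial a_j^{12}=y_{r(j)}^{12}a_j^{22}+v_j,
\]
where $v_j=\Phi(\partial a_j)_{12}-(-1)^{|a_j|}a_j^{11}y_{c(j)}^{12}$ involves $a_k^{22}$ only for $k<j$. The equations therefore read
\[
\e'(t_i)=\e(t_i),\qquad \e'(a_j)=-\alpha_{y_{r(j)}}^{-1}\,\varphi(v_j),
\]
and they define a unique $\e'$ recursively. It remains to see that $\e'$ is an augmentation.

By induction on $j$, a monomial of $v_j$ that survives $\varphi$ consists of one letter $b^{12}$ of degree $-1$ together with diagonal letters of degree $0$. As $|v_j|=|a_j|-1$, it follows that $\e'(a_j)=0$ unless $|a_j|=0$.

Next, $\varphi$ makes all the matrices $A_j,X_i,\Delta_i$ upper triangular and the $Y_i$ strictly so. Hence $\varphi(\partial A_j)$ is upper triangular, with diagonal entries $\e(\partial a_j)=0$ and $\e'(\partial a_j)$. Together with the equations just solved, this shows that $\varphi\circ\partial$ kills every generator of $\cA^2$ except possibly the $a_j^{22}$, where its value is $\e'(\partial a_j)$. Suppose inductively that $\e'(\partial a_k)=0$ for $k<j$. Then $\varphi(\partial v_j)=0$ by the Leibniz rule, and so
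\[
0=\varphi(\partial^2a_j^{12})=\varphi\big({-y_{r(j)}^{12}}\,\partial a_j^{22}+\partial v_j\big)=-\alpha_{y_{r(j)}}\,\e'(\partial a_j).
\]
Thus $\e'(\partial a_j)=0$ for all $j$.
\end{proof}

Let $B^0(\e,\e')$ denote the space of coboundaries in $\Hom^0(\e,\e')$. The two lemmas give the following analogue of the orbit-stabilizer formula, which is \cite[Corollary~11]{NRSS}.

\begin{corollary}\label{cor:orbit}
For every augmentation $\e$,
\[
\#\{\e'\mid\e'\cong\e\}\cdot\lvert\Aut(\e)\rvert\cdot\lvert B^0(\e,\e)\rvert=(q-1)^\ell q^{r_{-1}}.
\]
\end{corollary}

\begin{proof}
Count the pairs $(\e',\alpha)$ in which $\alpha\in\Hom^0(\e,\e')$ is closed and $[\alpha]$ is an isomorphism. By Lemmas~\ref{lem:compose} and~\ref{lem:target}, there is one pair for each vector $\alpha$ of degree $0$ with all $\alpha_{y_i}\neq0$. This gives the right side.

On the other hand, for each $\e'\cong\e$ there are $\lvert\Aut(\e)\rvert$ isomorphisms in $H^0\Hom(\e,\e')$, and each has $\lvert B^0(\e,\e')\rvert$ representatives. The complexes $\Hom(\e,\e)$ and $\Hom(\e,\e')$ are isomorphic by Lemma~\ref{lem:compose}(ii), so $\lvert B^0(\e,\e')\rvert=\lvert B^0(\e,\e)\rvert$. This gives the left side.
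\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:card}]
For $i<0$ we have $\dim\Hom^i(\e,\e)=r_{i-1}$. The complex
\[
\cdots\longrightarrow\Hom^{-2}(\e,\e)\longrightarrow\Hom^{-1}(\e,\e)\longrightarrow B^0(\e,\e)\longrightarrow0
\]
has cohomology $H^i\Hom(\e,\e)$ in each degree $i<0$ and none in degree $0$. Taking its Euler characteristic, and then applying Corollary~\ref{cor:orbit}, we obtain
\[
w(\e)=\frac{q^{\,r_{-2}-r_{-3}+\cdots}}{\lvert\Aut(\e)\rvert\cdot\lvert B^0(\e,\e)\rvert}
=\frac{q^{-r_{-1}+r_{-2}-r_{-3}+\cdots}}{(q-1)^\ell}\cdot\#\{\e'\mid\e'\cong\e\}.
\]
By \eqref{eq:tbchi}, the last exponent of $q$ is $(tb-\chi_*)/2$. Now sum over the isomorphism classes.
\end{proof}

\section{Counting in other gradings and ranks}\label{sec:other}

The proofs of Lemmas~\ref{lem:compose} and~\ref{lem:target} and of Corollary~\ref{cor:orbit} are unchanged if all degrees are read modulo $2m$, with $r_{-1}$ counting the chords of degree $-1$ modulo $2m$. Summing Corollary~\ref{cor:orbit} over isomorphism classes then gives the formula for the number of $2m$-graded augmentations used in \cite[Section~4]{NRSS}.

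Nor did we need the coefficients to commute. For a knot $\Lambda$, the category $\mathcal{R}ep_d(\Lambda;\F_q)$ of $d$-dimensional representations is defined by \eqref{eq:ops} with $\e_\mu$, $\alpha_b$, and $\varphi$ taking values in $\Mat_d(\F_q)$; see \cite[Section~2]{Mur}. Replace the condition $\alpha_y\neq0$ by $\alpha_y\in\GL_d(\F_q)$. The map in Lemma~\ref{lem:compose} becomes block triangular, its diagonal blocks being right multiplication by $\pm\alpha_y$. The only change in the proof of Lemma~\ref{lem:target} is that $\e'(t)=\alpha_y^{-1}\e(t)\alpha_y$. The right side of Corollary~\ref{cor:orbit} becomes $\lvert\GL_d(\F_q)\rvert\,q^{d^2r_{-1}}$, and each $\dim\Hom^i$ is multiplied by $d^2$. The proof of Theorem~\ref{thm:card} then yields Murray's formula
\[
\#\pi_{\ge0}\mathcal{R}ep_d(\Lambda;\F_q)^*=q^{d^2\frac{tb-\chi_*}{2}}\,\lvert\GL_d(\F_q)\rvert^{-1}\cdot\#\{\cA(\Lambda)\to\Mat_d(\F_q)\}.
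\]

\end{document}
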